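\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
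\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\D}{D}

\begin{document}

\title[Arakelov class groups and Chinburg's conjecture]
{Arakelov class groups and \\ Chinburg's conjecture: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel, Johnston, and Lenstra showed that Chinburg's $\Omega(3)$ conjecture
determines the class of the dual Arakelov class group of a Galois extension of
number fields in a suitable Grothendieck group. We give a short proof of their
theorem. It rests on a two-term presentation of the dual Arakelov class group
by $S$-units, and on the fact that the signs of the symplectic root numbers are
the signs of a central unit of the group ring, once the group order is inverted.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The Cohen--Lenstra--Martinet heuristic treats the class group of a number field
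$F$ as a random Galois module. Bartel and Lenstra \cite{BL} recast it in terms of
the Pontryagin dual $\Ar_F$ of the Arakelov class group, a finitely generated
abelian group that combines the class group and the unit group of $F$. The
correction to the heuristic proposed by Bartel, Johnston, and Lenstra \cite{BJL}
is based on a constraint on $\Ar_F$, of which the present paper gives a simpler
proof.

Throughout, $F/K$ is a Galois extension of number fields with group $G$. We write
$S_\infty$ for the $G$-set of Archimedean places of $F$, and $\mu_F$ for the group
of roots of unity in $F$. For a ring $T$, we write $\G_0(T)$ for the Grothendieck
group of finitely generated left $T$-modules. Chinburg's conjecture is recalled in
Section \ref{sec:Chinburg}.

\begin{theorem}[{\cite[Theorem 1.1]{BJL}}]\label{thm:main}
Put $\Lambda=\Z[\tfrac{1}{2\cdot\#G}][G]/(\sum_{g\in G}g)$. Assume that $F/K$
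satisfies Chinburg's $\Omega(3)$ conjecture, and that $K$ contains all $p$-th
roots of unity of $F$ for all prime numbers $p\nmid 2\cdot\#G$. Then
\[
  [\Lambda\otimes_{\Z[G]}\Ar_F]-[\Lambda\otimes_{\Z[G]}\Z^{S_\infty}]=0
\]
in $\G_0(\Lambda)$, and hence in its torsion subgroup.
\end{theorem}\noindent
As in \cite{BJL}, it is enough to assume the conjecture modulo the kernel group.
We deduce Theorem \ref{thm:main}, under this weaker hypothesis, from the following
statement, which places no condition on the roots of unity.

\begin{theorem}\label{thm:general}
Let $R$ be a subring of $\Q$ in which $\#G$ is invertible. Assume that $F/K$
satisfies Chinburg's $\Omega(3)$ conjecture modulo the kernel group. Then
\[
  [R\otimes_\Z\Ar_F]=[R^{S_\infty}]-[R]+[R\otimes_\Z\Hom(\mu_F,\Q/\Z)]
\]
in $\G_0(R[G])$.
\end{theorem}\noindent
The proof in \cite{BJL} has two parts. The first computes the class of the
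oriented Arakelov class group, compares it with that of $\Ar_F$, and so reduces
the theorem to a relation between the unit group and the ideal class group. The
second derives that relation from a Tate sequence, following Chinburg
\cite[III]{Ch83} (see also \cite[\S4, Proposition 6]{CCFT}). It appeals to a theorem
of Queyrut \cite[Proposition 2.3]{Que}, by which the root number class vanishes in
$\G_0(\Z[G])$.

We use the Tate sequence in the same way, and replace the rest. In place of the
first part we read off from Dirichlet's unit theorem that $\Ar_F$ is the quotient
of $\Hom(\cO_{F,S}^\times,\Z)$ by the valuations at the finite places in $S$, for
any large set of places $S$. No oriented class group enters, and the ideal class
group serves only in the choice of $S$. In place of Queyrut's theorem we use that,
on the Galois orbit of a symplectic character $\chi$, the root number varies by a
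quadratic character. That character belongs to a field $\Q(\sqrt d)\subset\Q(\chi)$,
so $d$ divides $\#G$, and $\pm\sqrt d$ is a unit with the required signs. This
needs only Brauer induction and a substitution in a Gauss sum. The argument of
\cite{BJL} also yields a version of Theorem \ref{thm:general} with $R=\Z$. Ours
does not, but that version is needed neither for Theorem \ref{thm:main} nor for
the applications to the heuristic.

Both of our ingredients have antecedents. The cokernel in Proposition
\ref{prop:presentation} is a form of the integral dual Selmer group of Burns,
Kurihara, and Sano \cite[Definition 2.1]{BKS}, which Kurihara \cite[\S2]{Kur}
describes by dualising a Tate sequence. Lemma \ref{lem:hom} is a weak form of
Fr\"ohlich's formula for the Galois action on Galois Gauss sums
\cite[Part II, \S7]{Mar}, and is proved by the same method. The saving is that we
never have to identify the homomorphism occurring in it, so that determinants,
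transfers, and non-abelian conductors play no part.

Section \ref{sec:prelims} fixes definitions. The presentation of $\Ar_F$ is given
in Section \ref{sec:Arakelov}, and the root numbers are treated in Section
\ref{sec:signs}. The two theorems are proved at the end of Section
\ref{sec:Chinburg}.

\section{Preliminaries}\label{sec:prelims}\noindent
All duals carry the contragredient action of $G$. If $S$ is a finite $G$-set and
$T$ is an abelian group, then $T^S$ carries the permutation action.

\subsection{The Arakelov class group}
A \emph{divisor} of $F$ is a finite formal sum $\sum_w x_w w$ over the places of
$F$, with $x_w\in\Z$ for finite $w$ and $x_w\in\R$ for $w\in S_\infty$. Its
\emph{degree} is $\sum_{w\notin S_\infty}x_w\log\fN w+\sum_{w\in S_\infty}x_w$,
where $\fN$ is the ideal norm. The divisor $\divi\alpha$ of $\alpha\in F^\times$
has coefficient $\ord_w\alpha$ at a finite place $w$, and $-\log\|\alpha\|_w$ at
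an Archimedean one. Here $\|\cdot\|_w$ is the usual absolute value if $w$ is real,
and its square if $w$ is complex. The \emph{Arakelov class group} $\Pic^0_F$ is
the topological group of divisors of degree $0$ modulo $\divi F^\times$; see
\cite{Sch}. Its Pontryagin dual is $\Ar_F$.

In \cite{BJL}, elements of $\Pic^0_F$ are represented by pairs $(I,b)$ consisting
of a fractional ideal and an element of $(F\otimes_\Q\R)^\times$. The two
definitions are identified by sending such a pair to the divisor with coefficients
$\ord_w I$ and $-\log\|b\|_w$.

\subsection{Grothendieck groups and duality}
Let $R$ be a subring of $\Q$. For a finitely generated $\Z[G]$-module $M$, write
$[M]_R$ for the class of $R\otimes_\Z M$ in $\G_0(R[G])$. Since $R$ is a principal
ideal domain, the six-term exact sequence for $\Hom_R$ and $\Ext^1_R$ shows that
$[N]\mapsto[\Hom_R(N,R)]-[\Ext^1_R(N,R)]$ defines an endomorphism $\delta$ of
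$\G_0(R[G])$. One has
\begin{equation}\label{eq:delta}
  \delta[M]_R=[\Hom(M,\Z)]_R-[\Hom(M_{\mathrm{tors}},\Q/\Z)]_R .
\end{equation}
In particular, $\delta$ fixes $[\Z^S]_R$ for every finite $G$-set $S$.

\subsection{Artin root numbers}
For a complex character $\chi$ of $G$, the \emph{root number} $W(\chi)$ is the
constant in the functional equation $\xi(s,\chi)=W(\chi)\xi(1-s,\bar\chi)$ of the
completed Artin $L$-function. It satisfies $W(\chi+\chi')=W(\chi)W(\chi')$, it is
invariant under induction, and it equals $\pm1$ if $\chi$ is real-valued; see
\cite[Part I]{Mar}.

By class field theory, a one-dimensional character of a subgroup of $G$ may be
viewed as a primitive ray class character $\psi$ of the fixed field $E$ of that
subgroup. Let the conductor of $\psi$ be the product of the ideal $\ff$ and of $r$
real places, and let $\fd$ be the different of $E/\Q$. Hecke's functional equation
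\cite[\S3.3]{Miy} gives
\begin{equation}\label{eq:Hecke}
  W(\psi)=\frac{\tau(\psi)}{i^{r}\sqrt{\fN\ff}},\qquad
  \tau(\psi)=\sum_x\psi(x\ff\fd)\,e^{2\pi i\Tr_{E/\Q}x}.
\end{equation}
Here $x$ runs over non-zero totally positive representatives of the generators of
the cyclic $\cO_E$-module $(\ff\fd)^{-1}/\fd^{-1}$. The summands do not depend on
the choice of representatives.

\section{A presentation of the dual Arakelov class group}\label{sec:Arakelov}\noindent
In this section we express $\Ar_F$ in terms of $S$-units.

\begin{proposition}\label{prop:presentation}
Let $\Sf$ be a finite $G$-stable set of finite places of $F$ that generates the
ideal class group. Put $S=\Sf\cup S_\infty$ and $U=\cO_{F,S}^\times$. Then there
is an exact sequence of $\Z[G]$-modules
\[
  0\longrightarrow\Z^{\Sf}\xrightarrow{\;w\mapsto\ord_w\;}\Hom(U,\Z)
  \longrightarrow\Ar_F\longrightarrow0 .
\]
\end{proposition}

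\begin{proof}
Let $H\subset\R^S$ be the hyperplane on which the degree vanishes. The divisors of
degree $0$ supported on $S$ are the elements of $H$ with integer coordinates at
$\Sf$. They form an open subgroup of the group of all divisors of degree $0$. By
the assumption on $\Sf$ this subgroup surjects onto $\Pic^0_F$, and the kernel is
$\divi U$. Reading the coordinates at $\Sf$ modulo $\Z$, we obtain a
$G$-equivariant exact sequence
\[
  0\longrightarrow\Pic^0_F\longrightarrow H/\divi U\longrightarrow
  (\R/\Z)^{\Sf}\longrightarrow0 .
\]
The last map is onto because an Archimedean coordinate can be used to adjust the
degree. By Dirichlet's $S$-unit theorem, $\divi U\cong U/\mu_F$ is a full lattice
in $H$. Hence $H/\divi U$ is a compact torus with Pontryagin dual $\Hom(U,\Z)$,
and the coordinate at $w\in\Sf$ corresponds to $\ord_w$. Now take Pontryagin
duals.
\end{proof}

\section{Signs of symplectic root numbers}\label{sec:signs}\noindent
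In this section we realise the symplectic root numbers as the signs of a unit. Let
$\bar\Q$ be the algebraic closure of $\Q$ in $\C$, and put
$\Gamma=\Gal(\bar\Q/\Q)$. This group acts on characters by
$\sigma\chi=\sigma\circ\chi$.

\begin{lemma}\label{lem:hom}
For every character $\chi$ of $G$, the number $W(\chi)$ is algebraic, and
\[
  h_\chi\colon\Gamma\longrightarrow\bar\Q^\times,\qquad
  \sigma\mapsto\sigma^{-1}\big(W(\sigma\chi)\big)\big/W(\chi),
\]
is a group homomorphism.
\end{lemma}

\begin{proof}
By Brauer's induction theorem we have $\chi=\sum_j n_j\Ind\psi_j$, with
$n_j\in\Z$ and one-dimensional characters $\psi_j$ of subgroups of $G$. Then
$W(\sigma\chi)=\prod_jW(\sigma\psi_j)^{n_j}$ for all $\sigma\in\Gamma$, so it
suffices to treat a character $\psi$ as in \eqref{eq:Hecke}. That formula shows
$W(\psi)$ to be algebraic.

Put $m=\fN\ff$ and $c=i^r\sqrt m$. These numbers are the same for $\psi$ and
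$\sigma\psi$, and the exponentials in \eqref{eq:Hecke} are $m$-th roots of unity.
Choose an integer $n>0$ coprime to $m$ such that $\sigma$ acts on the $m$-th roots
of unity as the $n$-th power map. Replacing $x$ by $nx$ in the sum defining
$\tau(\sigma\psi)$ gives $\tau(\sigma\psi)=\sigma\big(\psi(n\cO_E)\tau(\psi)\big)$.
Therefore
\[
  h_\psi(\sigma)=\psi(n\cO_E)\cdot c/\sigma^{-1}(c).
\]
The first factor is multiplicative in $\sigma$, because it depends only on $n$
modulo $m$. So is the second, because $c^2\in\Q$.
\end{proof}\noindent
For a central element $u$ of $\C[G]$ and an irreducible character $\chi$, let
$u_\chi$ be the scalar by which $u$ acts on the representation with character
$\chi$. Recall that $\chi$ is \emph{symplectic} if its Frobenius--Schur indicator
is $-1$. Such characters are real-valued, and $\Gamma$ permutes them.

\begin{lemma}\label{lem:unit}
There is a central unit $u$ of $\Z[\tfrac1{\#G}][G]$ such that $u_\chi W(\chi)>0$
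for all irreducible symplectic characters $\chi$ of $G$.
\end{lemma}

\begin{proof}
Choose one character $\chi$ in each $\Gamma$-orbit of irreducible symplectic
characters. All $W(\sigma\chi)$ are $\pm1$, so by Lemma \ref{lem:hom} the map
$\sigma\mapsto W(\sigma\chi)/W(\chi)$ is a homomorphism $\Gamma\to\{\pm1\}$. It
factors through $\Gal(\Q(\chi)/\Q)$, where $\Q(\chi)\subset\R$ is the field of
values of $\chi$. Hence there is a squarefree integer $d\geq1$ with
$\sqrt d\in\Q(\chi)$ and
\[
  W(\sigma\chi)/W(\chi)=\sigma(\sqrt d)/\sqrt d\qquad\text{for all }\sigma\in\Gamma.
\]
Every prime divisor of $d$ ramifies in $\Q(\sqrt d)\subset\Q(e^{2\pi i/\#G})$, so
$d$ divides $\#G$. On the orbit of $\chi$ define
\[
  u_{\sigma\chi}=W(\sigma\chi)\sqrt d=\sigma\big(W(\chi)\sqrt d\big).
\]
For irreducible characters $\phi$ that are not symplectic, define $u_\phi=1$.

These scalars have the required signs, and they determine a central unit $u$ of
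$\C[G]$. The coefficient of $g\in G$ in $u^{\pm1}$ is
$\frac1{\#G}\sum_\phi u_\phi^{\pm1}\phi(1)\phi(g^{-1})$, the sum running over all
irreducible characters. It is rational because $\sigma(u_\phi)=u_{\sigma\phi}$ for
all $\sigma$ and $\phi$, and it is integral over $\Z[\tfrac1{\#G}]$ because each
$d$ divides $\#G$. Thus $u$ and $u^{-1}$ lie in $\Z[\tfrac1{\#G}][G]$.
\end{proof}

\section{Consequences of Chinburg's $\Omega(3)$ conjecture}\label{sec:Chinburg}\noindent
We begin by recalling the two sides of the conjecture, following \cite{Ch85}. Both
lie in the locally free class group $\Cl(\Z[G])$, a subgroup of the Grothendieck
group $\K_0(\Z[G])$ of finitely generated projective modules. A finitely generated
module of finite projective dimension has a class in $\K_0(\Z[G])$, given by any
finite projective resolution.

Let $S=\Sf\cup S_\infty$ be a finite $G$-stable set of places of $F$ that contains
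the ramified places, and for which all intermediate fields of $F/K$ have trivial
$S$-class group. Put $U=\cO_{F,S}^\times$, and let $X$ be the kernel of the sum map
$\Z^S\to\Z$. Tate's canonical class in $\Ext^2_{\Z[G]}(X,U)$ is represented by an
exact sequence
\begin{equation}\label{eq:Tate}
  0\longrightarrow U\longrightarrow A\longrightarrow B\longrightarrow X
  \longrightarrow0
\end{equation}
with $A$ and $B$ finitely generated and of finite projective dimension
\cite[II, Th\'eor\`eme 5.1]{Tate}. By definition, $\Omega(F/K,3)=[A]-[B]$.

The other side is defined through Fr\"ohlich's id\`elic description of
$\Cl(\Z[G])$; see \cite[\S49A]{CR2}. Let $C$ be the centre of $\Q[G]$, and let
$\Nrd$ denote the reduced norm. There is a homomorphism $\cl$ from the id\`ele
group of $C$ onto $\Cl(\Z[G])$ that is trivial on $C^\times$ and has the following
property. If $a=(a_v)_v$ is an id\`ele of $\Q[G]$, and $L\subset\Q[G]$ is the
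lattice with completion $\Z_p[G]a_p$ at each prime number $p$, then
\begin{equation}\label{eq:cl}
  \cl(\Nrd a)=[L]-[\Z[G]].
\end{equation}
Let $\omega$ be the id\`ele of $C$ that is $1$ at all prime numbers, and whose
component $\omega_\infty\in\R[G]$ acts as $W(\chi)$ for irreducible symplectic
$\chi$, and as $1$ for all other irreducible $\chi$. The \emph{root number class}
of Cassou-Nogu\`es and Fr\"ohlich is $W_{F/K}=\cl(\omega)$.

\begin{conjecture}[Chinburg's $\Omega(3)$ conjecture]
One has $\Omega(F/K,3)=W_{F/K}$.
\end{conjecture}\noindent
Let $\cM\supset\Z[G]$ be a maximal order in $\Q[G]$. The \emph{kernel group}
$\D(\Z[G])$ is the kernel of the map $\Cl(\Z[G])\to\K_0(\cM)$ given by extension
of scalars. The conjecture holds \emph{modulo the kernel group} if
$\Omega(F/K,3)-W_{F/K}\in\D(\Z[G])$.

\begin{proposition}\label{prop:vanish}
Let $R$ be a subring of $\Q$ in which $\#G$ is invertible. Then the map
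$\K_0(\Z[G])\to\K_0(R[G])$ annihilates $\D(\Z[G])$ and $W_{F/K}$.
\end{proposition}

\begin{proof}
We have $\#G\cdot\cM\subset\Z[G]$ by \cite[Proposition (27.1)]{CR1}. So
$\cM\subset R[G]$, and the map factors through $\K_0(\cM)$. This proves the first
assertion.

Let $u\in C^\times$ be as in Lemma \ref{lem:unit}, so that
$W_{F/K}=\cl(u\omega)$. We write each component of $u\omega$ as $\Nrd a_v$ with
$a_v\in\Q_v[G]^\times$.
\begin{itemize}[leftmargin=*]
\item For $v=\infty$ this is possible because $u\omega_\infty$ is positive at the
  symplectic characters, which correspond to the quaternionic factors of $\R[G]$.
\item For $v=p$ dividing $\#G$ it is possible because the reduced norm of a
  central simple algebra over a $p$-adic field is surjective \cite[\S33]{Rei}.
\item For $v=p$ not dividing $\#G$, the element $u$ is a central unit of
  $\Z_p[G]$, which is a product of matrix rings over commutative rings. So we may
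  take $a_p\in\Z_p[G]^\times$.
\end{itemize}
By \eqref{eq:cl} we have $W_{F/K}=[L]-[\Z[G]]$, where $L$ and $\Z[G]$ have the same
completion at all $p\nmid\#G$. Hence $R\otimes_\Z L=R[G]$, which proves the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By the hypothesis and Proposition \ref{prop:vanish}, the image of $\Omega(F/K,3)$
in $\K_0(R[G])$ is $0$. In particular $[A]_R=[B]_R$, so \eqref{eq:Tate} gives
\[
  [U]_R=[X]_R=[\Z^S]_R-[\Z]_R .
\]
The torsion subgroup of $U$ is $\mu_F$, so applying $\delta$ and using
\eqref{eq:delta} yields
\[
  [\Hom(U,\Z)]_R=[\Z^S]_R-[\Z]_R+[\Hom(\mu_F,\Q/\Z)]_R .
\]
Subtract $[\Z^{\Sf}]_R$ from both sides. The left side becomes $[\Ar_F]_R$ by
Proposition \ref{prop:presentation}, and $[\Z^S]_R$ becomes $[\Z^{S_\infty}]_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R=\Z[\tfrac1{2\cdot\#G}]$. The ring $\Lambda$ is the quotient of $R[G]$ by
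the central idempotent $\frac1{\#G}\sum_{g\in G}g$. The functor
$\Lambda\otimes_{R[G]}\bullet$ is therefore exact, and it annihilates every module
with trivial $G$-action, such as $R$.

Let $p\nmid2\cdot\#G$ be a prime number. By hypothesis, $G$ fixes the elements of
order $p$ in $\mu_F$. It thus acts on the cyclic $p$-part of $\mu_F$ through a
$p$-group, hence trivially. So $G$ acts trivially on
$R\otimes_\Z\Hom(\mu_F,\Q/\Z)$, and the result follows on applying
$\Lambda\otimes_{R[G]}\bullet$ to the equality of Theorem \ref{thm:general}.
\end{proof}

\end{document}
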